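\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\it Proof. }\rm}
{\unskip\nobreak\hfil\penalty50\hskip1em\hbox{}
\nobreak\hfill\qed\par\smallskip}
\def\qed{\vrule height1ex width1ex depth0pt}

\begin{document}
\title{Representations of the $*$-algebra $Pol(Mat_{2,2})_q$ by means of the
Wold decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Turowska's classification of the bounded
irreducible $*$-representations of $Pol(Mat_{2,2})_q$. It applies the Wold
decomposition for the quantum disc to the four generators in turn.
\end{abstract}

\bigskip

\noindent
{\bf 1. Introduction}
\bigskip

The $*$-algebra $Pol(Mat_{2,2})_q$ belongs to the theory of quantum bounded
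symmetric domains of S.~Sinel'shchikov and L.~Vaksman \cite{SV}, where it plays
the role of the polynomials on the $2\times2$ matrix ball; its presentation
comes from \cite{SSV}. Its bounded irreducible representations were classified
by L.~Turowska \cite{T}, by the method of dynamical systems \cite{OS}. She shows
that the joint spectral measure of three commuting operators is ergodic for an
action of ${\mathbb Z}^3$ on ${\mathbb R}^3$, uses a measurable section to
concentrate it on one orbit, finds the five admissible orbits, and reconstructs
the representations on each. O.~Bershtein \cite{B} treated symmetric matrices in
the same way. A second proof is contained in the work of O.~Giselsson \cite{G},
who handles $n\times n$ matrices by lifting representations to
${\mathbb C}[SU_{2n}]_q$ and applying Soibelman's classification.

The proof below needs no spectral measures, orbits or quantum groups. It consists
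of one lemma on the relation $z^*z=q^2zz^*+1-q^2$ and one computation, which is
written out in full. The lemma splits off the generator $z_2^2$, the computation
identifies the relations that remain, and the same lemma then splits off the
other three generators. Every step is reversible, so we also obtain that the
listed formulas define irreducible, pairwise inequivalent representations.

Several ingredients are known. The representations of the quantum disc are
classical (see \cite{PW,OS}). Iterated Wold decompositions are a standard tool
for doubly commuting isometries \cite{Sl}, and D.~Proskurin and Yu.~Samoilenko
\cite{PS} remove one tensor factor at a time for the twisted CCR at parameter
zero. The tensor form of the list appears in \cite{PT}. Our operator $a_0$ is the
``diagonal part'' of $z_1^1$ from \cite{T}, where its relations are found
separately for the different orbits. The point here is that $a_0$ can be obtained
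from a single commutator, before anything is known about the joint spectrum.

Throughout, $q\in(0,1)$, $t=1-q^2$, and all operators are bounded. A family of
operators on a nonzero Hilbert space is {\it irreducible} if the only orthogonal
projections commuting with it are $0$ and $1$; for the empty family this means
that the space is one-dimensional. We write $\ell$ for $l_2({\mathbb Z}^+)$, with
standard basis $e_0,e_1,\ldots$, and put
$$Se_k=\sqrt{1-q^{2(k+1)}}\,e_{k+1},\qquad Qe_k=q^ke_k.$$
Then
\begin{equation}\label{SQ}
QS=qSQ,\qquad S^*Q=qQS^*,\qquad SS^*=1-Q^2,\qquad S^*S=1-q^2Q^2.
\end{equation}

\bigskip

\noindent
{\bf 2. The $*$-algebra $Pol(Mat_{2,2})_q$ and its irreducible representations}
\bigskip

Denote by $a,b,c,d$ the images of the generators $z_1^1,z_2^1,z_1^2,z_2^2$ in a
representation on a Hilbert space $H$. The defining relations of
$Pol(Mat_{2,2})_q$ read
\begin{equation}\label{r1}
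\begin{gathered}
ab=qba,\qquad ac=qca,\qquad bd=qdb,\qquad cd=qdc,\\
bc=cb,\qquad ad-da=(q-q^{-1})cb,
\end{gathered}
\end{equation}
\begin{equation}\label{r2}
\begin{gathered}
a^*a=q^2aa^*-t(bb^*+cc^*)+q^{-2}t^2dd^*+t,\\
b^*b=q^2bb^*+t(1-dd^*),\qquad c^*c=q^2cc^*+t(1-dd^*),\\
d^*d=q^2dd^*+t,
\end{gathered}
\end{equation}
\begin{equation}\label{r3}
\begin{gathered}
a^*b-qba^*=(q-q^{-1})dc^*,\qquad a^*c-qca^*=(q-q^{-1})db^*,\\
d^*b=qbd^*,\qquad d^*c=qcd^*,\qquad a^*d=da^*,\qquad b^*c=cb^*.
\end{gathered}
\end{equation}
In the bases $e_{m,k}=e_m\otimes e_k$, $e_{m,l,k}=e_m\otimes e_l\otimes e_k$,
etc., the following list is exactly that of \cite[Theorem~1]{T}. All angles range
over $[0,2\pi)$.

\begin{theorem}[Turowska]
Every irreducible representation of $Pol(Mat_{2,2})_q$ by bounded operators is
unitarily equivalent to exactly one of the following, and each of these is an
irreducible representation.

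\smallskip
1) $\xi_{\varphi_1,\varphi_2}$ on ${\mathbb C}$:
$$a=q^{-1}e^{i\varphi_1},\quad b=c=0,\quad d=e^{i\varphi_2};$$

2) $\pi_\varphi$ on $\ell$:
$$a=q^{-1}S,\quad b=c=0,\quad d=e^{i\varphi};$$

3) $\rho_{\varphi_1,\varphi_2}$ on $\ell$:
$$a=-q^{-1}e^{i(\varphi_1+\varphi_2)}S^*,\quad b=e^{i\varphi_1}Q,\quad
c=e^{i\varphi_2}Q,\quad d=S;$$

4a) $\rho^1_\varphi$ on $\ell^{\otimes2}$:
$$a=-q^{-1}e^{i\varphi}S\otimes S^*,\quad b=S\otimes Q,\quad
c=e^{i\varphi}\,1\otimes Q,\quad d=1\otimes S;$$

4b) $\rho^2_\varphi$ on $\ell^{\otimes2}$:
$$a=-q^{-1}e^{i\varphi}S\otimes S^*,\quad b=e^{i\varphi}\,1\otimes Q,\quad
c=S\otimes Q,\quad d=1\otimes S;$$

5) $\hat\rho_\varphi$ on $\ell^{\otimes3}$:
\begin{gather*}
a=e^{i\varphi}Q\otimes Q\otimes1-q^{-1}S\otimes S\otimes S^*,\\
b=S\otimes1\otimes Q,\quad c=1\otimes S\otimes Q,\quad d=1\otimes1\otimes S;
\end{gather*}

6) $\rho$ on $\ell^{\otimes4}$:
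\begin{gather*}
a=S\otimes Q\otimes Q\otimes1-q^{-1}\,1\otimes S\otimes S\otimes S^*,\\
b=1\otimes S\otimes1\otimes Q,\quad c=1\otimes1\otimes S\otimes Q,\quad
d=1\otimes1\otimes1\otimes S.
\end{gather*}
\end{theorem}

\begin{proof}
Call $z$ a {\it disc operator} if $z^*z=q^2zz^*+t$; the operator $S$ is an
example. For $\lambda\in\{1,q\}$, say that $x$ {\it $\lambda$-commutes} with $z$
if both $xz=\lambda zx$ and $x^*z=\lambda zx^*$.

\begin{lemma}\label{wold}
Let $z$ be a disc operator on $H$, and let $K=\ker z^*$. There is an
identification $H=(K\otimes\ell)\oplus H_u$ in which $z=(1\otimes S)\oplus u$
with $u$ unitary. If $x$ $\lambda$-commutes with $z$, then $x$ preserves $K$ and,
with $X=x|_K$,
$$x=(X\otimes1)\oplus x_u\quad\mbox{if }\lambda=1,\qquad
x=(X\otimes Q)\oplus0\quad\mbox{if }\lambda=q.$$
\end{lemma}

\begin{proof}
Put $\Delta=1-zz^*$. Then $z^*z=1-q^2\Delta$, so
$\Delta z=z(1-z^*z)=q^2z\Delta$. For $v\in K$ we have $\Delta v=v$, hence
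$$\Delta z^kv=q^{2k}z^kv,\qquad z^*z^{k+1}v=(1-q^{2(k+1)})z^kv.$$
By the first equality the subspaces $z^kK$ are mutually orthogonal. By the
second, their closed span reduces $z$, and
$$v\otimes e_k\mapsto\prod_{j=1}^k(1-q^{2j})^{-1/2}\,z^kv$$
identifies $K\otimes\ell$ isometrically with this span. There $z$ acts as
$1\otimes S$.

Let $u$ be the restriction of $z$ to the orthogonal complement $H_u$. Since
$u^*u\geq t$ and $\ker u^*=0$, it is invertible. So on $H_u$ the self-adjoint
operator $\Delta=q^2u\Delta u^{-1}$ is similar to $q^2\Delta$. Its spectral
radius is therefore zero, so $\Delta=0$ on $H_u$ and $u$ is unitary.

If $x$ $\lambda$-commutes with $z$, then $z^*x=\lambda xz^*$, so $xK\subseteq K$,
and $xz^kv=\lambda^kz^kxv$. The same holds for $x^*$. Hence $K\otimes\ell$
reduces $x$, and $x(v\otimes e_k)=\lambda^kXv\otimes e_k$. The restriction $x_u$
to $H_u$ satisfies $u^*x_uu=\lambda x_u$. Taking norms gives $x_u=0$ if
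$\lambda=q$.
\end{proof}

\begin{lemma}\label{step}
Let $z$ be a disc operator, and let $x_j$ $\lambda_j$-commute with $z$ for
$1\leq j\leq n$. The family $(z,x_1,\ldots,x_n)$ is irreducible if and only if
one of the following holds:

(i) $z=e^{i\varphi}$, $x_j=0$ whenever $\lambda_j=q$, and $(x_1,\ldots,x_n)$ is
irreducible;

(ii) $H=K\otimes\ell$, $z=1\otimes S$, $x_j$ is $X_j\otimes1$ or $X_j\otimes Q$
according as $\lambda_j$ is $1$ or $q$, and $(X_1,\ldots,X_n)$ is irreducible on
$K$.

In particular ($n=0$), the irreducible disc operators are $S$ and the numbers
$e^{i\varphi}$.
\end{lemma}

\begin{proof}
Both summands in Lemma~\ref{wold} reduce the family, so irreducibility forces one
of them to vanish. If $K=0$, then $z$ is unitary and each $x_j$ either is zero or
$1$-commutes with $z$. Thus $z$ commutes with the family and its adjoints, and is
a scalar by Schur's lemma; a scalar has no effect on irreducibility. If $H_u=0$,
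Lemma~\ref{wold} with $\lambda=1$ shows that the projections commuting with $z$
are those of the form $P\otimes1$. Such a projection commutes with $x_j$ exactly
when $P$ commutes with $X_j$.
\end{proof}

\medskip
{\it Splitting off $d$.} Let $(a,b,c,d)$ be a representation. Then $d$ is a disc
operator, and $b$ and $c$ $q$-commute with it. By Lemma~\ref{wold},
$$d=(1\otimes S)\oplus u,\qquad b=(B\otimes Q)\oplus0,\qquad
c=(C\otimes Q)\oplus0.$$
Put $T=(BC\otimes S^*)\oplus0$. Clearly $T^*$ commutes with $d$, and
$S^*S-SS^*=tQ^2$ gives $Td-dT=tbc$. On the other hand, $a^*$ commutes with $d$
and $ad-da=-q^{-1}tbc$. Therefore
$$a_0=a+q^{-1}T\quad\mbox{$1$-commutes with }d.$$
By Lemma~\ref{wold}, a projection commuting with $b,c,d$ has the form
$(P\otimes1)\oplus P_u$ with $P$ commuting with $B$ and $C$, so it commutes with
$T$. Hence $(a,b,c,d)$ is irreducible if and only if $(d,a_0,b,c)$ is, and we can
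apply Lemma~\ref{step} to the latter family.

In case (i), $d$ is a unimodular scalar, $b=c=0$, and $a=a_0$ is irreducible. The
relations (\ref{r1})--(\ref{r3}) then reduce to $a^*a=q^2aa^*+q^{-2}t$, which
says that $qa$ is a disc operator. This gives series 1) and 2).

In case (ii), $H=K\otimes\ell$ and
\begin{equation}\label{model}
a=A\otimes1-q^{-1}BC\otimes S^*,\quad b=B\otimes Q,\quad c=C\otimes Q,\quad
d=1\otimes S,
\end{equation}
where $(A,B,C)$ is irreducible on $K$. We determine the relations for this
triple.

\begin{lemma}\label{rel}
Let $A,B,C$ be operators on $K$. The operators (\ref{model}) satisfy
(\ref{r1})--(\ref{r3}) if and only if

$(\alpha)$ $B$ and $C$ are disc operators, and $B$ $1$-commutes with $C$;

$(\beta)$ $A$ $q$-commutes with $B$ and with $C$;

$(\gamma)$ $A^*A-q^2AA^*=t(1-BB^*)(1-CC^*)$.
\end{lemma}

\begin{proof}
By (\ref{SQ}), $d$ is a disc operator, $b$ and $c$ $q$-commute with it, and
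$1-dd^*=1\otimes Q^2$. So the relations not involving $a$ are equivalent to
$(\alpha)$, which we now assume. The two relations between $a$ and $d$ hold by
the computation with $T$ above. Next, (\ref{SQ}) gives
\begin{align*}
ab-qba&=(AB-qBA)\otimes Q-q^{-1}B^2C\otimes(S^*Q-qQS^*)\\
&=(AB-qBA)\otimes Q,\\
a^*b-qba^*&=(A^*B-qBA^*)\otimes Q-q^{-1}C^*(B^*B-q^2BB^*)\otimes SQ\\
&=(A^*B-qBA^*)\otimes Q+(q-q^{-1})dc^*,
\end{align*}
and likewise with $b,B$ and $c,C$ interchanged. So the four relations of $a$ with
$b$ and $c$ are equivalent to $(\beta)$, which we also assume.

Only the relation for $a^*a$ remains. Put $R=BC$ and
$M=t(BB^*+CC^*)+q^{-2}t^2$. By $(\alpha)$,
$$q^{-2}R^*R=q^{-2}(q^2BB^*+t)(q^2CC^*+t)=q^2RR^*+M.$$
By $(\beta)$, $A^*R=q^2RA^*$ and $R^*A=q^2AR^*$, so the mixed terms in
$a^*a-q^2aa^*$ cancel. Using $S^*S=q^2SS^*+t$, we get
\begin{align*}
a^*a-q^2aa^*&=(A^*A-q^2AA^*)\otimes1+q^{-2}R^*R\otimes SS^*-RR^*\otimes S^*S\\
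&=(A^*A-q^2AA^*-tRR^*)\otimes1+M\otimes SS^*.
\end{align*}
Since $Q^2=1-SS^*$, the value required by (\ref{r2}) is
$$-t(bb^*+cc^*)+q^{-2}t^2dd^*+t=t(1-BB^*-CC^*)\otimes1+M\otimes SS^*.$$
As $RR^*=BB^*CC^*$, the two expressions agree exactly when $(\gamma)$ holds.
\end{proof}

\medskip
{\it Splitting off $C$.} Apply Lemma~\ref{step} to $(C,A,B)$. In case (i), $C$ is
a unimodular scalar, $A=0$, and $B$ is an irreducible disc operator. Substituting
$B=e^{i\varphi_1}$ or $B=S$ into (\ref{model}) gives series 3) and 4a). In case
(ii),
$$C=1\otimes S,\qquad B=B_1\otimes1,\qquad A=A_1\otimes Q,$$
with $(A_1,B_1)$ irreducible. Since $1-CC^*=1\otimes Q^2$, conditions
$(\alpha)$--$(\gamma)$ say that $B_1$ is a disc operator, $A_1$ $q$-commutes with
$B_1$, and
\begin{equation}\label{last}
A_1^*A_1-q^2A_1A_1^*=t(1-B_1B_1^*).
\end{equation}

\medskip
{\it Splitting off $B_1$.} Apply Lemma~\ref{step} to $(B_1,A_1)$. In case (i),
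$B_1=e^{i\varphi}$ and $A_1=0$ on a one-dimensional space, which gives series
4b). In case (ii), $B_1=1\otimes S$ and $A_1=A_2\otimes Q$ with $A_2$
irreducible, and (\ref{last}) says that $A_2$ is a disc operator. So
$A_2=e^{i\varphi}$ or $A_2=S$, and
$$A=A_2\otimes Q\otimes Q,\qquad B=1\otimes S\otimes1,\qquad
C=1\otimes1\otimes S.$$
This gives series 5) and 6). The list is therefore complete.

\medskip
Conversely, Lemmas~\ref{step} and \ref{rel} are equivalences, and $(\beta)$,
$(\gamma)$ hold trivially when $A=0$ and $B$ or $C$ is unitary. Reading the steps
backwards shows that every entry of the list is an irreducible representation.
Finally, $(A,B,C)$ is the restriction of $(a,b,c)$ to $\ker d^*$, $(A_1,B_1)$ is
the restriction of $(A,B)$ to $\ker C^*$, and $A_2$ is the restriction of $A_1$
to $\ker B_1^*$. So the case that occurs at each step, and the scalars that
appear, are unitary invariants of the representation. Distinct entries are thus
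inequivalent.
\end{proof}

\medskip
{\it Comments.} The exclusion of orbits in \cite{T} is replaced by the two
observations in Lemma~\ref{wold} that a bounded self-adjoint $\Delta$ similar to
$q^2\Delta$ is zero, and that a bounded $x$ unitarily equivalent to $qx$ is zero.
Separability of $H$ is not used. We have treated only $2\times2$ matrices and
make no claim to simplify the general theorem of \cite{G}.

\begin{remark}\rm
The argument also describes reducible representations. Use Lemma~\ref{wold} in
place of Lemma~\ref{step} and keep both summands at every step. Then any bounded
representation becomes an orthogonal sum of at most seven pieces, one for each of
1), 2), 3), 4a), 4b), 5), 6). Each piece is given by the formulas of Theorem~1
tensored with a multiplicity space, with the numbers $e^{i\varphi}$,
$e^{i\varphi_j}$ replaced by commuting unitary operators on that space.
\end{remark}

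\begin{thebibliography}{99}

\bibitem{B} O.~Bershtein, On $*$-representations of polynomial algebras in
quantum matrix spaces of rank 2, arXiv:1211.4605.

\bibitem{G} O.~Giselsson, The universal $C^*$-algebra of the quantum matrix ball
and its irreducible $*$-representations, arXiv:1801.10608.

\bibitem{OS} V.~Ostrovskyi and Yu.~Samoilenko, {\it Introduction to the Theory of
Representations of Finitely Presented $*$-Algebras. I. Representations by Bounded
Operators}, Rev. Math. Math. Phys. {\bf 11} (1999).

\bibitem{PS} D.~Proskurin and Yu.~Samoilenko, Stability of $C^*$-algebra
associated with the twisted CCR, arXiv:math/0112284.

\bibitem{PT} D.~Proskurin and L.~Turowska, Shilov boundary for ``holomorphic
functions'' on a quantum matrix ball, arXiv:1410.2394.

\bibitem{PW} W.~Pusz and S.~L.~Woronowicz, Twisted second quantization,
{\it Rep. Math. Phys.} {\bf 27} (1989), 231--257.

\bibitem{SSV} D.~Shklyarov, S.~Sinel'shchikov and L.~Vaksman, Quantum matrix
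ball: differential and integral calculi, arXiv:math/9905035.

\bibitem{SV} S.~Sinel'shchikov and L.~Vaksman, On $q$-analogues of bounded
symmetric domains and Dolbeault complexes, {\it Math. Phys. Anal. Geom.} {\bf 1}
(1998), 75--100.

\bibitem{Sl} M.~S{\l}oci\'nski, On the Wold-type decomposition of a pair of
commuting isometries, {\it Ann. Polon. Math.} {\bf 37} (1980), 255--262.

\bibitem{T} L.~Turowska, On representations of a $q$-analogue of the $*$-algebra
$Pol(Mat_{2,2})$, arXiv:math/0005243; {\it J. Phys. A} {\bf 34} (2001),
2063--2070.

\end{thebibliography}

\end{document}
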